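# Secrecy Capacity of TDD Massive MIMO Against an Eavesdropper with Unlimited Antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analyses of secure massive multiple-input multiple-output (MIMO) systems usually give the eavesdropper the legitimate channel. Secrecy then disappears once a noiseless eavesdropper has as many antennas as the base station (BS). In time-division duplex (TDD) operation, however, only the BS measures that channel. We determine the secrecy capacity of the TDD Rayleigh downlink when the eavesdropper observes the transmitted signal exactly. The BS has $N$ antennas and imperfect channel estimates, the $K$ terminals have no channel knowledge, and each coherence block contains $T$ downlink symbols. For statistically identical terminals, we obtain the capacity per terminal in closed form, up to $o(1)$, whenever $K/N\to0$ and for arbitrary $T$. It is achieved with perfect secrecy and without a wiretap code, by zero-forcing the data and adding artificial noise that depends on the data. If also $T/N\to0$, the price of secrecy is that the array gain $N/K$ becomes $N/L_{K,T}$ for an explicit $L_{K,T}$, and the converse holds against any eavesdropper with many more than $T$ antennas. For $K\ll\min\{N,T\}$, we characterize the whole capacity region to first order, even if the eavesdropper partly knows the channel estimates. We also find the large-$N$ sum capacity of balanced cooperating cells with pilot contamination.

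## I. Introduction

A massive MIMO BS learns its channels from uplink pilots and relies on reciprocity in the downlink [1]. Its spare spatial dimensions can carry artificial noise (AN) that masks the data from a passive eavesdropper [2]. Zhu, Schober, and Bhargava [3], [4] derived achievable secrecy rates for linear data and AN precoders under estimation errors and pilot contamination. They also computed the number of eavesdropper antennas at which these rates vanish.

This threshold is the main weakness of the approach, because a passive eavesdropper does not disclose the size of her array. No precoder can remove it in the usual model: an eavesdropper who recovers the transmitted signal and knows the channel estimates can simulate every mobile terminal (MT). Her knowledge of the estimates, or of the precoders built from them, is a worst-case assumption. The TDD protocol does not supply it, since the pilots reach her over different channels. We therefore ask what secrecy rate is possible when the estimates are private and nothing is assumed about her antennas, location, or noise. The estimates are not a shared key, as the MTs do not know them either.

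Known converses and robust schemes mostly limit the eavesdropper's array. This applies to the capacity results in [5], the arbitrarily varying eavesdropper in [6], the massive MIMO analyses in [7], [8], and the recent scaling laws in [9]. In [10], the limit on her antennas is replaced by a limit on her aperture together with a friendly jammer. Private reciprocal channels have been used for randomized beamforming with low probability of interception [11], for computational security against arbitrary arrays [12], and for key agreement with public discussion [13]. In [14], null-space noise serves as a one-time pad.

Our scheme is closest to an idea of Hero [15]: codewords with a constant Gram matrix are perfectly secret from an eavesdropper who does not know *her own* channel. A similar invariance appears in compressed sensing with secret matrices [16]. Here the eavesdropper knows her channel, and the legitimate channel supplies the hiding rotation. Formally, our model is a wiretap channel with a state known at the encoder, whose capacity is open in general [17]. Our converses start from the conditional mutual information bound that is standard for such channels [18]. We know of no earlier capacity result for the present setting.

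Our contributions are as follows.

- We give a precoder whose output is statistically independent of the messages for every code (Proposition 1).
- We find the sum secrecy capacity for $K,T=o(N)$, including its constant term (Theorem 1).
- We give an outer bound on the capacity region for all parameters, which is asymptotically tight for $K\ll\min\{N,T\}$ (Theorem 2). With perfect estimates and unit path-loss, the capacity per MT is then, to first order,
$$\max_{0<m\le\min\{N,T\}}\ \frac mT\log\Big(1+\frac{PNT}{m^2}\Big),$$
where $P$ is the transmit power. The two theorems together cover every regime with $K/N\to0$ (Corollary 2).
- We find the sum secrecy capacity of balanced cooperating cells that reuse their pilots (Theorem 3).

When $K$ is proportional to $N$, as in [4], our bounds do not meet. For $T\le N-K$, their gap is bounded independently of $P$ (Proposition 2).

Section II describes the model and Section III the precoder. Sections IV and V treat one cell and several cells, respectively. Section VI gives numerical examples, and Section VII concludes. The longer proofs are in the Appendix.

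*Notation:* Logarithms are natural, $[x]^+=\max\{x,0\}$, and $\log^+x=[\log x]^+$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\preceq$ is the semidefinite order. A vector or matrix is *white* if its entries are independent $\mathbb{CN}(0,1)$ variables.

## II. System Model and Preliminaries

### A. System Model

Until Section V, one BS with $N$ antennas serves $K$ single-antenna MTs. Each coherence block consists of uplink training followed by $T$ downlink symbols. If the BS transmits $X\in\mathbb C^{N\times T}$, MT $k$ receives the row vector
$$y_k=\big(\sqrt{\theta_k}\,\hat h_k+\sqrt{\vartheta_k}\,\tilde h_k\big)X+w_k. \tag{1}$$
The normalized estimates $\hat h_k$, the normalized errors $\tilde h_k$, and the noise vectors $w_k$ are the rows of independent white matrices $\hat H$, $\tilde H$, and $W$. These are drawn afresh in every block. The BS knows $\hat H$. The MTs know only the statistics, and downlink pilots, if any, are part of $X$. We write $Y$ for the matrix with rows $y_k$, and
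$$\Gamma=\hat H\hat H^H,\qquad \gamma_k(q)=\frac{\theta_kq}{1+\vartheta_kq}.$$

### B. Channel Estimation and Eavesdropper Models

Model (1) results from minimum mean-square error estimation. For path-loss $\beta_k$, pilot energy $\mathcal E$, and Gaussian pilot contamination of variance $\iota_k$, we have $\theta_k=\mathcal E\beta_k^2/(1+\mathcal E\beta_k+\iota_k)$ and $\vartheta_k=\beta_k-\theta_k$.

We consider three choices for the eavesdropper's observation $Z$ in each block.

- **(E1)** $Z=X$. This dominates every receiver whose own channel is independent of $\hat H$.
- **(E2)** $Z=(G,\,GX+\sigma W_E)$, where $G\in\mathbb C^{N_E\times N}$ and $W_E$ are white, drawn afresh in each block, and unknown to the BS. For $\sigma=0$ and $N_E\ge N$, this is equivalent to (E1).
- **(E3)** $Z=(X,d_1,\dots,d_K)$ with $d_k=\sqrt{\eta_k}\,\hat h_k+w_k'$, where the $w'_k$ are independent, white, and independent of $\hat H$.

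Model (E3) reduces to (E1) if all $\eta_k=0$, and it approaches public channel knowledge as $\eta_k\to\infty$. For example, if the eavesdropper knows the signal that contaminates pilot $k$, then $\eta_k=\iota_k/(1+\mathcal E\beta_k)$.

### C. Secrecy Capacity

A code spans $n$ blocks and carries independent uniform messages $\mathcal M=(\mathcal M_1,\dots,\mathcal M_K)$, with $\mathcal M_k$ of size $nTR_k$ nats. The encoder may be stochastic, may use all of $\hat H^n$, and satisfies $\sum_t\mathbb E\|X_t\|_F^2\le nTP$. MT $k$ decodes from $y_k^n$.

Rates are achievable if the error probabilities and $I(\mathcal M;Z^n)/n$ tend to zero. Secrecy is *perfect* if $I(\mathcal M;Z^n)=0$. The largest achievable sum rate is $C_\Sigma$. Given the encoder's variables, only the marginal laws of the individual receivers' observations matter. Hence a converse may couple their noise terms freely.

We use the following known facts.

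**(F1)** On a memoryless broadcast channel whose input is a function of $(u_1,\dots,u_K)$, successive Marton coding achieves the rates $[I(u_k;y_k)-I(u_k;u_1,\dots,u_{k-1})]^+$ [19, Ch. 8].

**(F2)** On a memoryless wiretap channel $s\to(y,z)$, binned i.i.d. codebooks achieve any rate below $I(s;y)-I(s;z)$. The error probability and leakage rate vanish on average over the codebook [19, Ch. 22].

**(F3)** Let $y_i=\sqrt{\gamma_i}\,b_i+w_i$ and $z_i=\sqrt\eta\,b_i+w_i'$, with unit-variance Gaussian noise pairs that are independent across $i$ and of $b$. Couple each pair so that the weaker output is a degraded version of the stronger one. Then
$$I(b;y|z)\le\sum_i\big[\log(1+\gamma_i\mathbb E|b_i|^2)-\log(1+\eta\,\mathbb E|b_i|^2)\big]^+,$$
with equality for independent Gaussian $b_i$. This follows by applying the scalar bound [19, Ch. 22] to each coordinate.

**(F4)** With probability at least $1-2e^{-t^2/2}$, all singular values of a white $a\times b$ matrix, $a\le b$, lie within $\sqrt{2a}+t$ of $\sqrt b$. This follows from the real case [20, Cor. 5.35] by stacking real and imaginary parts.

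**(F5)** The ball $\mathcal B=\{U\in\mathbb C^{K\times T}:\|U\|\le1\}$ has volume $\pi^{KT}/\prod_{i=1}^T\prod_{j=1}^K(i+j-1)$ [21]. Equivalently,
$$\log\operatorname{vol}\mathcal B=KT\log\frac{\pi e}{L_{K,T}},\qquad L_{K,T}:=e\Big(\prod_{i=1}^T\prod_{j=1}^K(i+j-1)\Big)^{1/(KT)}. \tag{2}$$

## III. Precoding of Data and Artificial Noise

Fix a number $m\le\min\{T,N-K\}$ of active symbols and public powers $q_1,\dots,q_m$. Let $B\in\mathbb C^{K\times m}$ be a data matrix with $BB^H\preceq\Gamma$. In each block, the BS privately draws an $N\times m$ matrix $\Xi$, uniformly among those with orthonormal columns in the null space of $\hat H$. It transmits
$$X=\big[V\operatorname{diag}(\sqrt{q_1},\dots,\sqrt{q_m}),\ 0\big],\qquad V=\hat H^H\Gamma^{-1}B+\Xi\,\big(I_m-B^H\Gamma^{-1}B\big)^{1/2}. \tag{3}$$
The first term of $V$ is zero-forcing (ZF) precoding, and the second is null-space AN. Unlike the AN in [2]–[4], it depends on the data: it completes the Gram matrix of $V$ to the identity.

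*Proposition 1:* Suppose the data matrices are generated from $\mathcal M$, $\Gamma^n$, and local randomness only. Then $I(\mathcal M;X^n)=0$, and each block has energy $\sum_iq_i$. After scaling, MT $k$ observes
$$\sqrt{\gamma_k(q_i)}\,B_{ki}+w_{ki},\qquad i=1,\dots,m, \tag{4}$$
with white noise that is independent of $(B,\Gamma)$.

*Proof:* Since $\hat H\Xi=0$, we have $\hat HV=B$ and $V^HV=I_m$. Hence $\tilde h_kV$ is white given $(\hat H,V)$, which gives (4).

Now condition on $\mathcal M$, $\Gamma^n$, and all data matrices. The pairs $(\hat H,\Xi)$ of different blocks remain independent. For every unitary $\Phi$, each pair has the same law as $(\hat H\Phi,\Phi^H\Xi)$, and this substitution maps $V$ to $\Phi^HV$. So the matrices $V$ are independent and uniform over all $N\times m$ isometries, whatever the conditioning values. ∎

*Remark 1:* The data may be arbitrarily dependent across MTs, symbols, and blocks. Secrecy is thus reduced to the input constraint $BB^H\preceq\Gamma$.

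## IV. Secrecy Capacity of a Single Cell

### A. Blocks Shorter than the Array

*Theorem 1:* Fix $P>0$ and $\sigma\ge0$. Let $\theta_k$, $1/\theta_k$, and $\vartheta_k$ be uniformly bounded. Let $N\to\infty$ with $K/N\to0$ and $T/N\to0$, where $K$ and $T$ may stay fixed. For (E1), and for (E2) with $N_E/T\to\infty$,
$$\frac{C_\Sigma}{K}=\frac1K\sum_{k=1}^K\log\frac{N\gamma_k(P)}{L_{K,T}}+o(1). \tag{5}$$
Precoder (3) achieves (5) with perfect secrecy.

*Proof:* See Appendix A.

Ordinary ZF with equal powers and no secrecy gives (5) with $K$ in place of $L_{K,T}$. From (2),
$$\max\{K,T\}\le L_{K,T}\le e\max\{K,T\},$$
and $L_{K,T}/\max\{K,T\}\to1$ as $K/T$ tends to $0$ or $\infty$. Secrecy is therefore asymptotically free for $T\ll K$. For $T\gg K$, it costs as much as serving $T$ terminals instead of $K$.

Under (E2) with $N_E=\alpha N$, the capacity (5) is the same for every $\alpha>0$ and every $\sigma$. In this regime, knowing the eavesdropper's array size or noise level is of no use to the BS.

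### B. Blocks of Arbitrary Length

Let $m_0=\min\{N,T\}$ and
$$f_k(q,p)=\big[\log(1+\gamma_k(q)p)-\log(1+\eta_kp)\big]^+.$$
Let $\mathcal R$ be the closure of the set of rate tuples with
$$0\le R_k\le\frac{m_0}{T}\,\mathbb E f_k(q,p_k),\qquad k=1,\dots,K, \tag{6}$$
for some nonnegative random variables $(q,p_1,\dots,p_K)$ with $\mathbb Eq\le PT/m_0$ and $\mathbb Ep_k\le N/m_0$.

*Theorem 2:* For (E3) and all values of the parameters, the secrecy capacity region is contained in $\mathcal R$. Conversely, let $\delta=(K/m_0)^{1/4}$. There is an absolute constant $c$ such that, for every $R\in\mathcal R$, the rates
$$\Big[(1-c\delta)R_k-c\delta\,\frac{m_0}{T}\Big]^+,\qquad k=1,\dots,K,$$
are achievable. If all $\eta_k=0$, they are achievable with perfect secrecy.

*Proof:* See Appendix B.

The MTs share the power profile $q$, but each has its own budget for $p_k$. To first order, they do not divide the array gain among themselves, because their data take the place of AN that would be sent anyway.

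We call the MTs *identical* if $(\theta_k,\vartheta_k,\eta_k)=(\theta,\vartheta,\eta)$ for all $k$, and then drop the index $k$.

*Corollary 1:* For identical MTs, $\mathcal R=[0,F]^K$, where
$$F=\max_{0<m\le m_0}\frac mT\,f\Big(\frac{PT}{m},\frac Nm\Big). \tag{7}$$

*Proof:* See Appendix C.

An optimal scheme thus spreads its energy evenly over $m$ symbols and is silent in the others. Moreover, $F>0$ exactly when $\theta>\eta\vartheta$, that is, when $\hat h_k$ is more strongly correlated with the MT's channel than with $d_k$. For $\vartheta=\eta=0$, (7) becomes
$$F=\begin{cases}\dfrac{m_0}{T}\log\Big(1+\dfrac{\theta PNT}{m_0^2}\Big),&\theta PNT\ge u_*m_0^2,\\[2mm] \dfrac{\log(1+u_*)}{\sqrt{u_*}}\sqrt{\dfrac{\theta PN}{T}},&\text{otherwise},\end{cases}$$
where $u_*\approx3.92$ is the positive root of $\log(1+u)=2u/(1+u)$.

*Corollary 2:* Consider identical MTs, (E1), and fixed $P,\theta>0$ and $\vartheta\ge0$. If $K/N\to0$ and $T$ depends on $N$ in any way, then
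$$\frac{C_\Sigma}{K}=F-\log\frac{L_{K,T}}{T}+o(1).$$

*Proof:* By passing to subsequences, we may assume that $T/N$ either tends to zero or is bounded away from zero.

In the first case, $A=N\gamma(P)/T\to\infty$. With $x=m/T$, the objective in (7) is at most $x\log(1+A/x^2)$, with equality at $x=1$. This bound increases on $(0,1]$ once $A\ge u_*$. So $F=\log(1+A)$, and Theorem 1 applies.

In the second case, $K/m_0\to0$ and $L_{K,T}/T\to1$. The inequality $\log(1+u^2)\le u$ shows that $F\le\sqrt{\theta PN/T}$ is bounded, and Theorem 2 applies. ∎

### C. Proportional Load

*Proposition 2:* Consider identical MTs and (E1), and let $K/N\to\beta\in(0,1)$ and $T/N\to\nu\in(0,\infty)$. For every $0<\mu\le\min\{\nu,1-\beta\}$, perfect secrecy is asymptotically achievable at the rate per MT
$$\frac\mu\nu\log\Big(1+\frac{\kappa_\mu}{\mu}\,\gamma\Big(\frac{P\nu}{\mu}\Big)\Big),\qquad\kappa_\mu=\Big(\frac{1-\sqrt\beta}{1+\sqrt{\beta/\mu}}\Big)^2. \tag{8}$$
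If $\nu\le1-\beta$, the best of these rates is within $\log(1/\kappa_\nu)$ of the capacity per MT, for every $P$.

*Proof:* Apply Lemma 2 of Appendix B with $m/N\to\mu$, $q_i=PT/m$, and $p_{ki}=(1-\epsilon)\kappa_\mu/\mu$. By the Bai–Yin theorem [22], $\|S\|^2/N\to(1-\epsilon)(1-\sqrt\beta)^2$ for the data matrix $S$ of that lemma, and the extreme eigenvalues of $\Gamma/N$ tend to $(1\pm\sqrt\beta)^2$. Thus $\pi_0\to0$ for a small enough margin $\delta$. Letting $\epsilon\to0$ gives (8).

At the same $\mu$, the limiting objective in (7) exceeds (8) by at most $(\mu/\nu)\log(1/\kappa_\mu)$, which increases with $\mu$. ∎

## V. Multi-Cell Systems with Pilot Contamination

Now let $M$ cells reuse the same $K$ pilots, as in [4]. The estimates at BS $l$ of its channels to the $k$th MTs of all cells are then multiples of one white vector $\hat h_{lk}$. MT $k$ of cell $j$ receives
$$y_{jk}=\sum_{l=1}^M\big(\sqrt{\theta_{ljk}}\,\hat h_{lk}+\sqrt{\vartheta_{ljk}}\,\tilde h_{ljk}\big)X_l+w_{jk},$$
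where the channels of different BSs are independent. Each BS has power $P$, and the eavesdropper observes $X_1,\dots,X_M$. The BSs share the messages, as in pilot contamination precoding [23].

Let $\Theta_k$ be the $M\times M$ matrix with $(j,l)$ entry $\sqrt{\theta_{ljk}}$. We call the network *balanced* if, for each $k$, all row and column sums of $[\vartheta_{ljk}]_{j,l}$ equal a common value $\vartheta_k$.

*Theorem 3:* For a balanced network with invertible $\Theta_k$ and fixed $M,K,T,P$, as $N\to\infty$,
$$\frac{C_\Sigma}{MK}=\frac1K\sum_{k=1}^K\log\frac{NP\,|\det\Theta_k|^{2/M}}{(1+\vartheta_kP)\,L_{K,T}}+o(1). \tag{9}$$
This rate is achievable with perfect secrecy and without exchanging channel estimates. The converse holds even if the estimates are exchanged.

*Proof:* See Appendix D.

The simplified path-loss model of [4], with in-cell gain $1$ and inter-cell gain $\rho<1$, is balanced. With $a=1+(M-1)\rho$ and $\theta_0=\mathcal E/(1+a\mathcal E)$, it gives
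$$|\det\Theta_k|^{2/M}=\theta_0\big(a(1-\rho)^{M-1}\big)^{2/M},\qquad\vartheta_k=a-\theta_0\big(1+(M-1)\rho^2\big).$$
Neither pilot contamination nor an unlimited eavesdropper prevents growth as $\log N$.

## VI. Performance Evaluation

The table evaluates (2) for $K=10$. The last row is the loss in array gain in (5) relative to ZF without secrecy.

| $T$ | 1 | 10 | 100 |
|---|---|---|---|
| $L_{10,T}$ | 12.3 | 24.3 | 121.2 |
| $10\log_{10}(L_{10,T}/10)$ | 0.9 dB | 3.9 dB | 10.8 dB |

As a second example, take $N=200$, $K=10$, $T=100$, $P=10$, $\theta=1$, and $\vartheta=\eta=0$. The outer bound (7) is $4.39$ bits per symbol and MT. The large-system rate (8) with $\mu=\nu$ is $2.99$ bits. ZF without secrecy gives about $7.6$ bits. For a noiseless eavesdropper with $N_E\ge200$, the secrecy rates of [4] are zero in this cell.

## VII. Conclusion

When the channel estimates of a TDD system stay private, the eavesdropper's array size no longer sets a threshold for secrecy. The limiting quantity is the ratio of the BS array size to the coherence length. We determined the resulting capacity for $K/N\to0$ and showed that ZF with data-dependent AN achieves it with perfect secrecy.

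Three cases remain open: the exact capacity for $K$ proportional to $N$, cells that do not share messages, and spatially correlated fading, for which the invariance behind Proposition 1 fails.

## Appendix

### A. Proof of Theorem 1

*Achievability.* Fix $\epsilon\in(0,1)$ and use (3) with $m=T$ and $q_i=P$. For a channel input $U\in\mathcal B$, set $B=J(1-\epsilon)\sqrt N\,U$, where $J$ is the indicator of $\Gamma\succeq(1-\epsilon)^2NI$. By (F4), $\pi_0=\Pr(J=0)\le2e^{-\epsilon^2N/8}$ for large $N$.

Proposition 1 gives perfect secrecy and the memoryless channel $y_k=Ja_ku_k+w_k$. Here $u_k$ is row $k$ of $U$ and $a_k^2=(1-\epsilon)^2N\gamma_k(P)$.

Let $U$ be uniform on $\mathcal B$. It is independent of $J$, so
$$I(u_k;y_k)\ge(1-\pi_0)\,I(u_k;a_ku_k+w_k)-H(J)\ge h(u_k)+T\log\frac{a_k^2}{\pi e}-o(1).$$
The second step uses $h(a_ku_k+w_k)\ge h(a_ku_k)$ and $\pi_0T\log(1+a_k^2)\to0$. By (F1) and the chain rule, the sum rate per block is at least
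$$h(U)+T\sum_k\log\frac{a_k^2}{\pi e}-o(K).$$
Insert $h(U)=\log\operatorname{vol}\mathcal B$ from (2), and let $N\to\infty$ and then $\epsilon\to0$.

*Converse.* We need the following entropy bound.

*Lemma 1:* Let $\bar Y$ be a random $K\times T$ matrix, let $A\succ0$ be a $T\times T$ function of $Z$, and let $\lambda>1$. Then
$$h(\bar Y|Z)\le\log\operatorname{vol}\mathcal B+K\,\mathbb E\log\det A+\log\frac{\lambda}{\lambda-1}+2\lambda KT\,\mathbb E\log^+\|\bar YA^{-1/2}\|.$$

*Proof:* By polar integration in real dimension $2KT$, the function $U\mapsto\max\{1,\|UA^{-1/2}\|\}^{-2\lambda KT}$ has integral $\frac{\lambda}{\lambda-1}(\det A)^K\operatorname{vol}\mathcal B$. Normalize it, and bound the entropy by the cross-entropy with this density. ∎

In (E2), we discard $G$ from $Z$, which can only weaken the eavesdropper. Fano's inequality and the secrecy condition give
$$nT\sum_kR_k\le I(\mathcal M;Y^n|Z^n)+o(n)\le n\big[h(Y|Z)-h(Y|X,\hat H)\big]+o(n), \tag{10}$$
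where the last expression refers to a uniformly chosen block. With $Q=X^HX$, we have $\mathbb E\operatorname{tr}Q\le PT$ and
$$h(Y|X,\hat H)=\sum_k\mathbb E\log\det\big(\pi e(I+\vartheta_kQ)\big).$$
Let $\bar Y$ have rows $y_k/\sqrt{N\theta_k}$. Fix $\epsilon>0$ with $\epsilon\vartheta_k<1$ for all $k$, and set $Q_\epsilon=Q+\epsilon I$. All $o(1)$ terms below are uniform over codes.

*Step 1: $\bar YQ_\epsilon^{-1/2}$ lies almost in $\mathcal B$.* Since $\|XQ_\epsilon^{-1/2}\|\le1$,
$$\|\bar YQ_\epsilon^{-1/2}\|\le\frac{\|\hat H\|}{\sqrt N}+\frac{O(1)}{\sqrt N}\Big(\|\tilde HXQ_\epsilon^{-1/2}\|+\frac{\|W\|}{\sqrt\epsilon}\Big).$$
Given $X$, the matrix $\tilde HXQ_\epsilon^{-1/2}$ is distributed as a white $K\times T$ matrix times a contraction. By (F4) and $K,T=o(N)$,
$$\mathbb E\log^+\|\bar YQ_\epsilon^{-1/2}\|=o(1). \tag{11}$$

*Step 2: the eavesdropper can estimate $Q_\epsilon$.* We construct $A=A(Z)$ and a random $\chi\ge1$ such that
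$$\chi^{-1}Q_\epsilon\preceq A\preceq\chi Q_\epsilon,\qquad\mathbb E\log\chi=o(1). \tag{12}$$
For (E1), take $A=Q_\epsilon$.

For (E2), let $\Sigma=Q+\sigma^2I$. We may write $Z^HZ/N_E=\Sigma^{1/2}\Omega\Sigma^{1/2}$, where $\Omega=G_0^HG_0/N_E$ and $G_0$ is a white $N_E\times T$ matrix independent of $X$. Let $A$ be $\epsilon I$ plus the positive part of $Z^HZ/N_E-\sigma^2I$, and let $\chi$ be the smallest value satisfying the matrix inequalities in (12).

Fix a small $\xi>0$. If $\|\Omega-I\|\le\xi$, then $-\xi\Sigma\preceq A-Q_\epsilon\preceq\xi(\Sigma+\sigma^2I)$, and so
$$\chi\le\frac{1}{1-\xi(1+2\sigma^2/\epsilon)}.$$
In every case, $\chi\le(1+\|\Omega\|)\big(1+(\operatorname{tr}Q+\sigma^2)/\epsilon\big)$.

The event $\|\Omega-I\|>\xi$ is independent of $Q$. By (F4), its probability $\pi_1$ is exponentially small in $N_E$. Since $\mathbb E\|\Omega\|^2\le\mathbb E(\operatorname{tr}\Omega)^2\le2T^2$, this event contributes at most
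$$T\sqrt{2\pi_1}+\pi_1\log\big(1+(PT+\sigma^2)/\epsilon\big)=o(1)$$
to $\mathbb E\log\chi$. As $\xi$ is arbitrary, (12) follows.

*Step 3: conclusion.* Let $q_1,\dots,q_T$ be the eigenvalues of $Q$. Combining (2), (10)–(12), and Lemma 1 gives
$$\frac{C_\Sigma}{K}\le\sup\ \frac1{KT}\sum_{k,i}\mathbb E\log\frac{N\theta_k(q_i+\epsilon)}{(1+\vartheta_kq_i)\,L_{K,T}}+\log\frac{\lambda}{\lambda-1}+o(1),$$
where the supremum is over laws with $\mathbb E\sum_iq_i\le PT$. Each summand is increasing and concave in $q_i$, because $\epsilon\vartheta_k<1$. By Jensen's inequality, $q_i=P$ is optimal. Let $N\to\infty$, and then $\epsilon\to0$ and $\lambda\to\infty$. ∎

### B. Proof of Theorem 2

*Converse.* Write $X_t=V_t\operatorname{diag}(\sqrt{q_{t1}},\dots,\sqrt{q_{tm_0}})\Phi_t^H$, where $V_t$ and $\Phi_t$ have $m_0$ orthonormal columns and are functions of $X_t$. Fix $k$ and set $b_t=\hat h_{k,t}V_t$.

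Given $X^n$, the observation of MT $k$ is equivalent to the variables $y'_{ti}=\sqrt{\gamma_k(q_{ti})}\,b_{ti}+w_{ti}$. The eavesdropper can form $z'_t=d_{k,t}V_t=\sqrt{\eta_k}\,b_t+w'_t$. Both noise sequences are white given $(\mathcal M,\hat H^n,X^n)$, and we couple them as in (F3). Then
$$\begin{aligned}nTR_k&\le I(\mathcal M_k;y',X^n)-I(\mathcal M_k;z',X^n)+o(n)\\&\le I(b;y'|z',X^n)+o(n)\\&\le\sum_{t,i}\mathbb Ef_k(q_{ti},p_{kti})+o(n),\end{aligned}$$
where $p_{kti}=\mathbb E\big[|b_{ti}|^2\,\big|\,X^n\big]$. Although $V_t$ depends on $\hat H^n$, we always have $\|b_t\|\le\|\hat h_{k,t}\|$. Hence $\sum_i\mathbb Ep_{kti}\le N$. Also, $\sum_{t,i}\mathbb Eq_{ti}\le nTP$. Choosing $(t,i)$ uniformly at random gives (6).

*Achievability.* We first treat a fixed profile. We repeatedly use the inequality
$$f_k(q,p')\le f_k(q,p)+\log(p'/p),\qquad p'\ge p>0. \tag{13}$$

*Lemma 2:* Fix $m\le\min\{T,N-K\}$, $\delta\in(0,1]$, and nonnegative $q_i,p_{ki}$, with $p_{ki}=0$ whenever $\gamma_k(q_i)\le\eta_k$. Let $S\in\mathbb C^{K\times m}$ be independent of $\Gamma$, with independent $\mathbb{CN}(0,p_{ki})$ entries. Let $J$ be the indicator of
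$$SS^H+\delta NI\preceq\Gamma\preceq4NI,$$
and let $\pi_0=\Pr(J=0)$. With energy $\sum_iq_i$ per block, the positive parts of the rates given by
$$TR_k=(1-\pi_0)\sum_if_k(q_i,p_{ki})-m\pi_0\log\frac1{\pi_0}-3-K\log\Big(1+\frac{24m}{\delta^2K}\Big) \tag{14}$$
are achievable. If all $\eta_k=0$, the last term can be omitted and secrecy is perfect.

*Proof:* Use (3) with $B=JS$, and give each row of $S$ its own independent wiretap codebook. Fix $k$, let $s$ be row $k$ of $S$, and let $S'$ denote the other rows.

Averaged over their codebooks, the other rows are i.i.d. across blocks. Since the messages are independent, the total leakage is at most the sum over $k$ of the leakage of $\mathcal M_k$ to an eavesdropper who also knows $S'$. By (F2), the rates $I(s;y_k)-I(s;Z,S')$ per block are therefore simultaneously achievable. If all $\eta_k=0$, Proposition 1 gives perfect secrecy.

Let $y^\circ_i=\sqrt{\gamma_k(q_i)}\,s_i+w_i$ and $z^\circ_i=\sqrt{\eta_k}\,s_i+w'_i$. The condition on $p_{ki}$ lets us take $z^\circ$ to be a degraded version of $y^\circ$.

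*Step 1: the MT.* By (4),
$$I(s;y_k)\ge(1-\pi_0)\,I(s;y^\circ|J=1)-\log2. \tag{15}$$

*Step 2: the eavesdropper.* Complete $V$ uniformly at random to a unitary matrix $O=[V,V_\perp]$. Then $\hat HO=[B,B_\perp]$ with $B_\perp B_\perp^H=\Gamma-BB^H$. The invariance argument of Proposition 1 shows that $O$ is independent of $(S,\Gamma,B_\perp)$. Rotating $V_\perp$ shows that, given $(S,\Gamma)$, the law of $B_\perp$ is right unitarily invariant.

Order the MTs so that $k$ comes last. We can then write $B_\perp=\Lambda\Psi$. Here $\Lambda$ is the lower triangular Cholesky factor of $\Gamma-BB^H$, and $\Psi$ has orthonormal rows and is independent of $(S,\Gamma)$. Given $(S',\Gamma,J)$, only the last row $u$ of $\Lambda$ depends on $s$.

Reveal $O$, $\Psi$, $\Gamma$, and $J$ to the eavesdropper. If $J=0$, she learns nothing further about $s$. If $J=1$, her observation reduces to $z^\circ$ and $\sqrt{\eta_k}\,u+w''$, where $w''\in\mathbb C^K$ is white. The Gaussian maximum entropy bound gives
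$$I(s;Z,S')\le\log2+(1-\pi_0)\,I(s;z^\circ|J=1)+K\log(1+\eta_kv/K), \tag{16}$$
where $v$ is the minimum mean-square error for estimating $u$ from $(z^\circ,S',\Gamma)$, given $J=1$.

To bound $v$, write $u=(u',u_K)$. Let $\Lambda'$ be the leading $(K-1)\times(K-1)$ block of $\Lambda$, and let $g$ be the last row of $\Gamma$ without its final entry. On $J=1$,
$$u'=(g-sS'^H)\Lambda'^{-H},\qquad u_K^2=\Gamma_{kk}-\|s\|^2-\|u'\|^2\ge\delta N,$$
and also $\|S'\|^2\le4N$, $\Gamma_{kk}\le4N$, and $\|\Lambda'^{-1}\|^2\le1/(\delta N)$. For two values of $s$ compatible with $J=1$, the differences therefore satisfy
$$\|\Delta u'\|^2\le\frac4\delta\|\Delta s\|^2,\qquad|\Delta u_K|^2\le\frac4\delta\big(\|\Delta s\|^2+\|\Delta u'\|^2\big).$$
Hence $\|\Delta u\|^2\le24\delta^{-2}\|\Delta s\|^2$. Applying this to two conditionally independent copies of $s$ shows that $v$ is at most $24\delta^{-2}$ times the corresponding error for $s$. For $\eta_k>0$, the estimator $z^\circ/\sqrt{\eta_k}$ has error $m/\eta_k$. Thus $\eta_kv\le24m/\delta^2$.

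*Step 3: the difference.* By degradedness,
$$I(s;y^\circ|J=1)-I(s;z^\circ|J=1)=I(s;y^\circ|z^\circ,J=1).$$
Let $f_\Sigma=\sum_if_k(q_i,p_{ki})$. By (F3),
$$f_\Sigma=I(s;y^\circ|z^\circ)\le\log2+(1-\pi_0)\,I(s;y^\circ|z^\circ,J=1)+\pi_0\,I(s;y^\circ|z^\circ,J=0).$$
Since $\mathbb E[|s_i|^2\,|\,J=0]\le p_{ki}/\pi_0$, (F3) and (13) bound the last mutual information by $f_\Sigma+m\log(1/\pi_0)$. Together with (15) and (16), this gives (14). ∎

We now complete the proof of Theorem 2, with $\delta=(K/m_0)^{1/4}$. We may assume that $\delta$ is below a small absolute constant $\delta_0$, because otherwise the claim is trivial for $c\ge1/\delta_0$. By Carathéodory's theorem, the variables in (6) may be taken finitely supported. Set
$$m=\min\{T,N-K\}\ge(1-\delta^4)m_0,\qquad\ell=\frac{N}{\delta m_0}.$$
Let $p_k'=\min\{(1-6\delta)^2p_k,\ell\}$ if $\gamma_k(q)>\eta_k$, and $p'_k=0$ otherwise. By (13) and $\mathbb E\log^+(p_k/\ell)\le\mathbb Ep_k/\ell\le\delta$,
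$$\mathbb Ef_k(q,p'_k)\ge\mathbb Ef_k(q,p_k)-O(\delta). \tag{17}$$

Draw the parameters of the $m$ symbols as independent copies of $(q,p_1',\dots,p_K')$. Time-share Lemma 2 over the resulting profiles according to their probabilities. The average energy per block is $m\,\mathbb Eq\le PT$. We claim that
$$\Pr(J=0\mid\text{parameters of symbol }i)\le\delta^2\quad\text{for every }i. \tag{18}$$

Under this conditioning, fix a unit vector $x\in\mathbb C^K$. The entries of $x^HS$ are independent Gaussian mixtures. Their random variances are at most $\ell$, and the expected sum of these variances is at most
$$(1-6\delta)^2N+\ell\le a:=(1-5\delta)^2N.$$
Hence $\mathbb Ee^{t\|x^HS\|^2}\le\exp(ta/(1-t\ell))$ for $0\le t<1/\ell$. The Chernoff bound gives $\Pr(\|x^HS\|\ge r)\le e^{-(r-\sqrt a)^2/\ell}$ for $r\ge\sqrt a$. At $r=(1-4\delta)\sqrt N$, the right side equals $e^{-K/\delta}$.

The unit sphere of $\mathbb C^K$ has a $\delta$-net with at most $(3/\delta)^{2K}$ points. Therefore $\|S\|\le r/(1-\delta)\le(1-3\delta)\sqrt N$, except with probability $(9\delta^{-2}e^{-1/\delta})^K$.

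By (F4), the singular values of $\hat H$ lie within $\delta\sqrt N$ of $\sqrt N$, except with probability $2e^{-\delta^2N/8}\le2e^{-1/(8\delta^2)}$. Outside these two exceptional events, $J=1$. This proves (18) for small $\delta_0$.

Now average (14) over the profiles. By (18),
$$\mathbb E\big[\pi_0f_k(q_i,p'_{ki})\big]\le\delta^2\,\mathbb Ef_k(q,p_k'),\qquad\mathbb E\Big[\pi_0\log\frac1{\pi_0}\Big]\le\mathbb E\sqrt{\pi_0}\le\delta.$$
Since $K=\delta^4m_0$, the last two terms of (14) are $O(\delta m_0)$. With (17), we obtain
$$TR_k\ge(1-c\delta)\,m_0\,\mathbb Ef_k(q,p_k)-c\delta m_0.\qquad∎$$

### C. Proof of Corollary 1

It suffices to show that $\mathbb Ef(q,p)$ is maximized by a law supported on $(0,0)$ and one other point. Assume $\theta>\eta\vartheta$, since otherwise $f\equiv0$.

The feasible laws are tight and $f$ grows only logarithmically, so an optimal law exists. By Lagrange duality, it is supported on the maximizers of
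$$\psi(q,p)=f(q,p)-\lambda q-\mu p$$
for some $\lambda,\mu\ge0$. Wherever $f>0$, it increases strictly in both arguments. Hence $\lambda,\mu>0$, and the only possible maximizer with $f=0$ is $(0,0)$.

Where $f>0$, we have $f=\log(1+ab)$ with $a=\gamma(q)-\eta$ and $b=p/(1+\eta p)$. The stationarity conditions are
$$\frac{\lambda\theta a}{(\theta-\eta\vartheta-\vartheta a)^2}=\frac{\mu b}{(1-\eta b)^2}=z,\qquad\frac{ab}{1+ab}=z.$$
The first two equalities define a curve parametrized by $\zeta=\log z$. They make $\zeta$ an increasing convex function of $\log a$, and also of $\log b$. So $\log(ab)$ is increasing and concave in $\zeta$. Along the curve,
$$\frac{d\psi}{d\zeta}=\Big(\frac{ab}{1+ab}-z\Big)\frac{d\log(ab)}{d\zeta}.$$
For $z<1$, this has the sign of $\log(ab)-\zeta+\log(1-e^\zeta)$, which is strictly concave in $\zeta$. Between two stationary points, $\psi$ therefore increases strictly. Hence at most one maximizer has $f>0$.

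Let this point have probability $m/m_0$. The constraints bound its coordinates by $PT/m$ and $N/m$, which gives (7). ∎

### D. Proof of Theorem 3

*Achievability.* Let $U_1,\dots,U_M$ be independent and uniform on $\mathcal B$. BS $l$ precodes $U_l$ as in Appendix A, using only its own estimates. By Proposition 1, the signals $X_1^n,\dots,X_M^n$ are jointly independent of the messages.

Define $u_{jk}=\sum_l\sqrt{\theta_{ljk}}\,[U_l]_k$, where $[U_l]_k$ is row $k$ of $U_l$. These variables determine $U_1,\dots,U_M$, and their joint entropy is
$$M\log\operatorname{vol}\mathcal B+T\sum_k\log|\det\Theta_k|^2.$$
Except with exponentially small probability, MT $(j,k)$ receives $(1-\epsilon)\sqrt{NP}\,u_{jk}$ in independent Gaussian noise of variance $1+\vartheta_kP$. All BSs run the same Marton encoder for the $MK$ variables $u_{jk}$. The calculation of Appendix A then gives (9).

*Converse.* Only marginal laws matter, so we take the estimation errors of different MTs to be independent. Inequality (10) holds with $Z=(X_1,\dots,X_M)$.

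Let $Q_l=X_l^HX_l$. By concavity of $\log\det$ and the balance condition, the subtracted entropy in (10) is
$$\sum_{j,k}\mathbb E\log\det\Big(\pi e\Big(I+\sum_l\vartheta_{ljk}Q_l\Big)\Big)\ge\sum_{l,k}\mathbb E\log\det\big(\pi e(I+\vartheta_kQ_l)\big).$$

For each $k$, stack $y_{1k},\dots,y_{Mk}$ and multiply by $N^{-1/2}\Theta_k^{-1}$. Let $\bar Y_l$ collect the $l$th rows of these products, and let $\hat H_l$ have rows $\hat h_{lk}$. Then $\bar Y_l=\hat H_lX_l/\sqrt N+\Delta_l$ with $\mathbb E\|\Delta_l\|_F^2=O(1/N)$. So (11) holds for each pair $(\bar Y_l,Q_l)$. Moreover,
$$h(Y|Z)\le\sum_lh(\bar Y_l|X_l)+MKT\log N+T\sum_k\log|\det\Theta_k|^2.$$
Apply Lemma 1 with $A=Q_l+\epsilon I$ for each $l$, and conclude as in Step 3 of Appendix A. ∎
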